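\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbE}{\mathbb E}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[Constrained annealing and critical slope]{Constrained annealing, sign symmetry and the critical slope of random copolymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Toninelli's theorem that the critical curve of the random copolymer has slope strictly below the annealed value $1$ at the origin. We divide the partition function by a small power of an explicit random variable of mean at most one, and apply Jensen's inequality. What remains is a geometric series. The argument treats all tail exponents $\alpha>0$ at once and gives the explicit bound $1-\min(\alpha,1)/4096$.
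\end{abstract}

\maketitle

\section{Introduction}

The copolymer model of \cite{GHLO} describes a chain of randomly charged monomers near the interface between two solvents. In its original form the chain is a simple symmetric random walk $S$, and the partition function is
\begin{equation}\label{eq:srw}
Z_{N,\omega}=\bE^{\rm SRW}\Big[e^{-2\lambda\sum_{i=1}^N(\omega_i+h)\Delta_i}\,\ind_{\{S_N=0\}}\Big].
\end{equation}
Here $\Delta_i$ is the indicator that the $i$th step lies below the axis, the $\omega_i$ are IID standard Gaussian variables, and $\lambda,h\ge0$. The chain is localized at the interface when $h$ is below a threshold $h_c(\lambda)$, and escapes into the upper half-plane when $h$ is above it.

Averaging $Z_{N,\omega}$ over the charges gives $h_c(\lambda)\le\lambda$. Toninelli \cite{T} proved that this is not sharp even to first order as $\lambda\searrow0$, for \eqref{eq:srw} and for a general class of renewal models. His proof combines coarse graining and fractional moments with several fine estimates on renewal processes. We prove the same theorem from Jensen's inequality, one Gaussian integral, the up-down symmetry of the path, and an elementary tail bound for the first renewal after a given time.

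\section{The general model and the result}

Let $\tau=\{\tau_0=0,\tau_1,\ldots\}$ be a renewal process on the integers whose inter-arrival law $K(n):=\bP(\tau_1=n)$ satisfies
\begin{equation}\label{eq:K}
\sum_{n\ge1}K(n)=1,\qquad K(n)\stackrel{n\to\infty}{\sim}\frac{\mathcal C_K}{n^{1+\alpha}}
\end{equation}
for some $\alpha>0$ and $\mathcal C_K>0$. Throughout, intervals are intervals of integers. To each excursion $(\tau_{j-1},\tau_j]$ we attach an independent fair bit $\xi_j\in\{0,1\}$, and we put $\Delta_i:=\xi_j$ for all sites $i$ in that excursion. We write $\bP$ and $\bE$ for the law of the trajectory $(\tau,\xi)$ and its expectation, and $\bbE$ for the expectation over the IID standard Gaussian sequence $\omega=\{\omega_i\}_{i\ge1}$. The partition function is
\begin{equation}\label{eq:Z}
Z_{N,\omega}:=\bE\big[e^{H_N}\ind_{\{N\in\tau\}}\big],\qquad
H_N:=-2\lambda\sum_{i=1}^N(\omega_i+h)\Delta_i .
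\end{equation}
Averaging over $\xi$ gives the product form used in \cite{T}. The free energy and the critical curve are
\begin{equation}
\tf(\lambda,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_{N,\omega},\qquad
h_c(\lambda):=\sup\{h\ge0:\tf(\lambda,h)>0\}.
\end{equation}
The limit exists by superadditivity, and it is non-negative since $Z_{N,\omega}\ge K(N)/2$.

\subsubsection*{Earlier results on the critical curve and its slope}
One has $\lambda/(1+\alpha)\le h_c(\lambda)<\lambda$ for all $\lambda>0$; see \cite{BG,G} for the lower bound and \cite{BGLT} for the strict upper bound. Other proofs of the latter are given in \cite{CGT,BdHO}. A strict inequality at each fixed $\lambda$ does not, however, keep $h_c(\lambda)/\lambda$ away from $1$ as $\lambda\searrow0$. That was achieved in \cite{BGLT} for $\alpha>1$ and in \cite{T} for every $\alpha>0$.

The ratio $h_c(\lambda)/\lambda$ converges for the model \eqref{eq:srw} \cite{BdH}, and more generally for $\alpha<1$, with a limit that depends only on $\alpha$ \cite{CG10}. For $\alpha>1$ the limit is $(2+\alpha)/(2+2\alpha)$; the lower bound is due to \cite{BdHO}, and the upper bound was obtained in \cite{BCPSZ} by refining the coarse-graining method. For $\alpha\le1$ we know of no proof that the slope is less than $1$ other than by the method of \cite{T}.

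\subsubsection*{The upper bound on the slope}
The following is the main theorem of \cite{T}, with an explicit constant.

\begin{theorem}\label{th:slope}
For $\alpha>0$ let
\[
\rho(\alpha):=1-\frac{\min(\alpha,1)}{4096}\in\Big(\frac1{1+\alpha},1\Big).
\]
For every $K(\cdot)$ satisfying \eqref{eq:K},
\begin{equation}
\limsup_{\lambda\searrow0}\frac{h_c(\lambda)}\lambda\le\rho(\alpha).
\end{equation}
\end{theorem}

The number $4096$ is far from optimal. Still, the bound $h_c(\lambda)\ge\lambda/(1+\alpha)$ shows that $1-\rho(\alpha)$ has the correct order as $\alpha\searrow0$.

The proof rests on two observations.
\begin{enumerate}
\item If $M=M(\omega)>0$ and $\bbE M\le1$, then $\bbE\log Z\le\log\bbE[ZM^{-\theta}]$ for $\theta>0$. We take for $M$ a mixture of exponential tilts of the disorder, and for each trajectory we keep only the term of $M$ that suits it. The result is the $\bE$-expectation of a product of IID factors.
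\item If a piece of trajectory lies mostly below the interface, the tilt reduces its factor by a fixed proportion. By symmetry this happens with probability at least $1/2$. The price of selecting a term of $M$ is raised to the power $\theta$, so for small $\theta$ the gain prevails.
\end{enumerate}

Several ingredients come from earlier work. Cutting the trajectory at renewals a distance at least $k\asymp\lambda^{-2}$ apart, and shifting the disorder on blocks chosen according to the cut points, are ideas of \cite{T}; the shift goes back to \cite{GLT,DGLT}. Alexander and Zygouras \cite{AZ} used a device close to (1) for pinning models: they bound the disorder average on all coarse-grained skeletons at once, and insert a fraction of that bound before annealing. Adding a function of $\omega$ alone to the Hamiltonian is Morita's constrained annealing \cite{M}. Sums of local functions cannot improve the annealed critical curve \cite{CG05}, but $\log M$ is not of that form. Mixtures of likelihood ratios are classical in sequential analysis \cite{R}.

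\begin{rem}\label{rem:ext}
As in \cite{T}, the result extends to non-Gaussian charges and to the periodic model \eqref{eq:srw}. The few changes needed are given in the Appendix.
\end{rem}

\section{Proof of Theorem \ref{th:slope}}

Set
\begin{equation}\label{eq:par}
a:=\min(\alpha,1),\qquad\theta:=\frac a{32},\qquad
k:=\Big\lceil\frac{16}{\theta\lambda^2}\Big\rceil,\qquad
x:=\frac{\theta\lambda^2k}{64}.
\end{equation}
Then $k\to\infty$ and $x\to1/4$ as $\lambda\searrow0$. We take $\lambda$ small enough that $K(k)>0$, and we assume
\begin{equation}\label{eq:h}
h\ge\rho(\alpha)\lambda=\Big(1-\frac\theta{128}\Big)\lambda .
\end{equation}
We must show that $\tf(\lambda,h)=0$ for all such $h$ once $\lambda$ is small.

\subsubsection*{Cutting the trajectory}
Let $\sigma_0:=0$ and $\sigma_j:=\min\{t\in\tau:t\ge\sigma_{j-1}+k\}$. For the $j$th \emph{piece} $I_j:=(\sigma_{j-1},\sigma_j]$ define
\[
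L_j:=|I_j|\ge k,\qquad X_j:=\sum_{i\in I_j}\Delta_i,\qquad s_j:=\ind_{\{X_j\ge L_j/2\}}.
\]
By the renewal property, the pairs $(L_j,s_j)$ are IID. Fewer than $k$ sites of $I_j$ precede its last excursion, and $\Delta$ is constant on that excursion. Hence $\min(X_j,L_j-X_j)<k$, and so
\begin{equation}\label{eq:X}
X_j\le k+s_jL_j .
\end{equation}

It is enough to study $\widehat Z_N:=\bE[e^{H_N}\ind_{\{N\in\sigma\}}]$, because
\begin{equation}\label{eq:end}
\widehat Z_{N+k}\ge\frac{K(k)}2\,Z_{N,\omega}.
\end{equation}
To see this, suppose that $N\in\tau$ and that the next excursion has length $k$ and bit $0$. The last point of $\sigma$ up to $N$ lies in $(N-k,N]$, so the following one is $N+k$. Moreover $H_{N+k}=H_N$, and \eqref{eq:end} follows. In particular $\widehat Z_N>0$ for large $N$, and we fix such an $N\ge k$.

\subsubsection*{The variable $M$}
A \emph{skeleton} $c$ consists of integers $0=b_0<b_1<\dots<b_n=\lfloor N/k\rfloor$, with $n\ge1$ arbitrary, together with bits $\varepsilon_1,\ldots,\varepsilon_n$. With $d_j:=b_j-b_{j-1}$, put
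\[
q(c):=\prod_{j=1}^n\frac1{2d_j(d_j+1)},\qquad
W(c):=\bigcup_{j:\,\varepsilon_j=1}\big(kb_{j-1},\,k(b_j+1)\big].
\]
We have $\sum_cq(c)\le1$, since this sum is the probability that a renewal process with inter-arrival law $1/(d(d+1))$, $d\ge1$, visits $\lfloor N/k\rfloor$. Writing $\omega(B):=\sum_{i\in B}\omega_i$, define
\begin{equation}\label{eq:M}
M:=\sum_cq(c)\exp\Big(-\frac\lambda4\,\omega(W(c))-\frac{\lambda^2}{32}|W(c)|\Big).
\end{equation}
Each exponential has mean one, so $\bbE M\le1$. Both $M$ and $\widehat Z_N$ are finite sums of exponentials of affine functions of $\omega$, so their logarithms are integrable. Jensen's inequality gives $\bbE\log M\le0$ and then
\begin{equation}\label{eq:jensen}
\bbE\log\widehat Z_N\le\bbE\log\big(\widehat Z_NM^{-\theta}\big)
\le\log\sum_{n\ge1}\bE\Big[\ind_{\{\sigma_n=N\}}\,\bbE\big[e^{H_N}M^{-\theta}\big]\Big].
\end{equation}

\subsubsection*{Averaging over the disorder}
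Fix a trajectory with $\sigma_n=N$. Let $c$ be the skeleton given by $b_j=\lfloor\sigma_j/k\rfloor$ and $\varepsilon_j=s_j$; the $b_j$ are strictly increasing because $L_j\ge k$. Write
\[
W:=W(c),\qquad A:=\{1\le i\le N:\Delta_i=1\},\qquad T:=\sum_{j=1}^ns_jL_j .
\]
The interval $(kb_{j-1},k(b_j+1)]$ contains $I_j$. Also $kd_j\le L_j+k\le2L_j$, so that the length of this interval is $k(d_j+1)\le3L_j$. Together with \eqref{eq:X} and the definition of $s_j$, this yields
\begin{equation}\label{eq:four}
\frac1{q(c)}\le\prod_{j=1}^n\frac{12L_j^2}{k^2},\qquad
|W|\le3T,\qquad|A\cap W|\ge\frac T2,\qquad|A|\le nk+T .
\end{equation}
Now bound $M$ from below by its term of index $c$, and compute the Gaussian expectation:
\begin{align}
\bbE\big[e^{H_N}M^{-\theta}\big]
&\le q(c)^{-\theta}\,\bbE\exp\Big(-2\lambda\omega(A)-2\lambda h|A|+\frac{\theta\lambda}4\omega(W)+\frac{\theta\lambda^2}{32}|W|\Big)\notag\\
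&=q(c)^{-\theta}\exp\Big(2\lambda(\lambda-h)|A|-\frac{\theta\lambda^2}2|A\cap W|+\frac{\theta(1+\theta)\lambda^2}{32}|W|\Big).\label{eq:gauss}
\end{align}
By \eqref{eq:h}, \eqref{eq:four}, $6(1+\theta)\le7$ and $L_j\ge k$, the last exponent is at most
\begin{equation}\label{eq:exp}
\frac{\theta\lambda^2}{64}\Big(|A|-32|A\cap W|+2(1+\theta)|W|\Big)
\le\frac{\theta\lambda^2}{64}(nk-8T)\le x\sum_{j=1}^n(1-8s_j).
\end{equation}
We conclude that, on $\{\sigma_n=N\}$,
\begin{equation}\label{eq:Y}
\bbE\big[e^{H_N}M^{-\theta}\big]\le\prod_{j=1}^nY_j,\qquad
Y_j:=\Big(\frac{12L_j^2}{k^2}\Big)^\theta e^{x(1-8s_j)} .
\end{equation}
The $Y_j$ are IID and do not depend on $h$ or $N$. Only one fact about them is needed.

\begin{lemma}\label{th:Y}
There is $\lambda_0=\lambda_0(K(\cdot))>0$ such that $\bE Y_1\le24/25$ for $0<\lambda<\lambda_0$.
\end{lemma}

Granting the lemma, insert \eqref{eq:Y} into \eqref{eq:jensen} and drop the indicator:
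\[
\bbE\log\widehat Z_N\le\log\sum_{n\ge1}(\bE Y_1)^n\le\log24 .
\]
By \eqref{eq:end}, $\bbE\log Z_{N,\omega}\le\log(48/K(k))$ for all large $N$. Thus $\tf(\lambda,h)=0$ for all small $\lambda$ and all $h\ge\rho(\alpha)\lambda$, which proves Theorem \ref{th:slope}.\qed

\begin{proof}[Proof of Lemma \ref{th:Y}]
Condition on $\tau$, which determines $L_1$. Flipping all the bits $\xi_j$ preserves their law and turns $X_1$ into $L_1-X_1$. Hence $\bP(s_1=1\mid\tau)\ge1/2$, and for small $\lambda$
\begin{equation}\label{eq:sym}
\bE\big[e^{x(1-8s_1)}\bigm|\tau\big]\le\frac{e^x+e^{-7x}}2\le\frac34,
\end{equation}
since the middle term tends to $(e^{1/4}+e^{-7/4})/2<0.73$.

Next we bound the tail of $L_1$. Let $\overline K(y):=\bP(\tau_1>y)$. By \eqref{eq:K}, $y^\alpha\overline K(y)$ has a finite positive limit. So for $k$ large, that is, for $\lambda$ small,
\begin{equation}\label{eq:tail}
\overline K(uk)\le2u^{-a}\,\overline K(k)\qquad\text{for all }u\ge1 .
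\end{equation}
For $0\le i<k$, the events ``an excursion longer than $k$ starts at $i$'' are disjoint, whence $\overline K(k)\sum_{i=0}^{k-1}\bP(i\in\tau)\le1$. Decomposing according to the last renewal before $k$, we get for $t\ge2$
\[
\bP(L_1>tk)=\sum_{i=0}^{k-1}\bP(i\in\tau)\,\overline K(tk-i)
\le\frac{\overline K(tk/2)}{\overline K(k)}\le4t^{-a}.
\]
The final bound holds trivially for $0<t<2$ as well. Since $2\theta=a/16$,
\[
\bE\big[(L_1/k)^{2\theta}\big]\le\int_0^\infty\min\big(1,4y^{-16}\big)\,dy=\frac{16}{15}\,4^{1/16}.
\]
Finally $12^\theta\,4^{1/16}\le192^{1/32}<2^{1/4}<6/5$. Combining this with \eqref{eq:sym},
\[
\bE Y_1\le\frac34\cdot\frac{16}{15}\cdot\frac65=\frac{24}{25}.\qedhere
\]
\end{proof}

\begin{rem}
The argument can be compared with \cite{T} as follows. For $\gamma=1/(1+\theta)$, H\"older's inequality gives $\bbE[\widehat Z_N^\gamma]\le(\bbE[\widehat Z_NM^{-\theta}])^\gamma$, so we too have bounded a fractional moment. In \cite{T} the power $\gamma$ is applied to each coarse-grained configuration separately. Each one must then be estimated, with a very small factor per visited block. This calls for the local renewal theorem of \cite{D} and its analogue for $\alpha=1$, and for an estimate from \cite{BGLT} on the renewal conditioned on its endpoint, with the cases $\alpha<1$, $\alpha=1$ and $\alpha>1$ treated apart. In \eqref{eq:jensen} the sum over skeletons remains an ordinary expectation, and it suffices that one factor has mean less than $1$.
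\end{rem}

\appendix

\section{The extensions in Remark \ref{rem:ext}}

Let the $\omega_i$ be IID and centered, with variance $1$ and finite exponential moments, so that $\Lambda(t):=\log\bbE e^{t\omega_1}=t^2/2+o(t^2)$ as $t\to0$. In \eqref{eq:M} replace $\lambda^2/32$ by $\Lambda(-\lambda/4)$; then $\bbE M\le1$ still holds. The exponent in \eqref{eq:gauss} becomes
\[
\sum_{i\in A\cup W}\Big[\Lambda\Big(-2\lambda\ind_A(i)+\frac{\theta\lambda}4\ind_W(i)\Big)-2\lambda h\ind_A(i)+\theta\Lambda\Big(-\frac\lambda4\Big)\ind_W(i)\Big].
\]
There are three kinds of summand, and each differs from its Gaussian value by at most $\eta\theta\lambda^2/64$, where $\eta=\eta(\lambda)\to0$ as $\lambda\searrow0$. Since $|A\cup W|\le nk+4T$, for small $\lambda$ the bound \eqref{eq:Y} holds with $1+\eta-(8-4\eta)s_j$ in place of $1-8s_j$. This does not change the limit of the middle term in \eqref{eq:sym}. Hence Theorem \ref{th:slope} holds with the same $\rho(\alpha)$.

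The asymptotics in \eqref{eq:K} were used only through \eqref{eq:tail} and the positivity of $K(n)$ for large $n$. For the simple random walk, $\overline K(y)\sim\sqrt{2/(\pi y)}$ and $K(n)>0$ for even $n\ge2$. The proof therefore applies to \eqref{eq:srw}, with $\alpha=1/2$, if $N$ is even and $k$ in \eqref{eq:par} is rounded up to an even integer.

\begin{thebibliography}{99}

\bibitem{AZ} K.~S. Alexander and N. Zygouras, \emph{Quenched and annealed critical points in polymer pinning models}, Comm. Math. Phys. \textbf{291} (2009), 659--689.

\bibitem{BCPSZ} Q. Berger, F. Caravenna, J. Poisat, R. Sun and N. Zygouras, \emph{The critical curves of the random pinning and copolymer models at weak coupling}, Comm. Math. Phys. \textbf{326} (2014), 507--530.

\bibitem{BG} T. Bodineau and G. Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. \textbf{117} (2004), 801--818.

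\bibitem{BGLT} T. Bodineau, G. Giacomin, H. Lacoin and F.~L. Toninelli, \emph{Copolymers at selective interfaces: new bounds on the phase diagram}, J. Stat. Phys. \textbf{132} (2008), 603--626.

\bibitem{BdH} E. Bolthausen and F. den Hollander, \emph{Localization transition for a polymer near an interface}, Ann. Probab. \textbf{25} (1997), 1334--1366.

\bibitem{BdHO} E. Bolthausen, F. den Hollander and A.~A. Opoku, \emph{A copolymer near a selective interface: variational characterization of the free energy}, Ann. Probab. \textbf{43} (2015), 875--933.

\bibitem{CG05} F. Caravenna and G. Giacomin, \emph{On constrained annealed bounds for pinning and wetting models}, Electron. Commun. Probab. \textbf{10} (2005), 179--189.

\bibitem{CG10} F. Caravenna and G. Giacomin, \emph{The weak coupling limit of disordered copolymer models}, Ann. Probab. \textbf{38} (2010), 2322--2378.

\bibitem{CGT} F. Caravenna, G. Giacomin and F.~L. Toninelli, \emph{Copolymers at selective interfaces: settled issues and open problems}, in: Probability in Complex Physical Systems, Springer, 2012; arXiv:1010.5587.

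\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. \textbf{287} (2009), 867--887.

\bibitem{D} R.~A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields \textbf{107} (1997), 451--465.

\bibitem{GHLO} T. Garel, D.~A. Huse, S. Leibler and H. Orland, \emph{Localization transition of random chains at interfaces}, Europhys. Lett. \textbf{8} (1989), 9--13.

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GLT} G. Giacomin, H. Lacoin and F.~L. Toninelli, \emph{Hierarchical pinning models, quadratic maps and quenched disorder}, Probab. Theory Related Fields \textbf{147} (2010), 185--216.

\bibitem{M} T. Morita, \emph{Statistical mechanics of quenched solid solutions with application to magnetically dilute alloys}, J. Math. Phys. \textbf{5} (1964), 1401--1405.

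\bibitem{R} H. Robbins, \emph{Statistical methods related to the law of the iterated logarithm}, Ann. Math. Statist. \textbf{41} (1970), 1397--1409.

\bibitem{T} F.~L. Toninelli, \emph{Coarse graining, fractional moments and the critical slope of random copolymers}, Electron. J. Probab. \textbf{14} (2009), 531--547; arXiv:0806.0365.

\end{thebibliography}

\end{document}
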